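\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{chk}{Check}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Nc}{N^{\mathrm{cusp}}}
\newcommand{\Nt}{N^{\mathrm{tac}}}
\newcommand{\Nr}{N^{\mathrm{tri}}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Aut}{Aut}

\title[Divisorial families in toric varieties]{Enumerative geometry of divisorial families of curves in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give closed formulas for the number of irreducible curves of any genus, with any Newton polygon, that have one tacnode, one triple point or one cusp and pass through general points of a toric surface. The formulas involve only known counts of nodal curves. We also count the rational curves with one node in a toric variety of any dimension. For rational curves in $\PP^2$ and $\PP^3$ these problems were solved by Ran.
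\end{abstract}

\maketitle

A rational plane curve moving in a pencil acquires finitely many cusps, tacnodes and triple points, and a rational space curve acquires finitely many nodes. Ran \cite{R} counted the tacnodes and triple points in $\PP^2$, and the nodes in $\PP^3$, by applying multiple-point theory to the surface swept out by the pencil. Here we solve these problems on an arbitrary toric variety. Our main results concern surfaces. For every lattice polygon and every genus, we express the numbers of cuspidal, tacnodal and triple-point curves through general points in terms of Severi degrees (Theorems 5, 7 and 8 below). In higher dimension we obtain a finite combinatorial formula for the number of 1-nodal rational curves, with any orders of contact along the boundary (Theorem 1). We do not impose tangency conditions in the surface formulas, and we do not treat positive genus in higher dimension.

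For $\PP^2$, Diaz and Harris \cite{DH} found the classes of the three divisors on the Severi variety. Their degrees follow from work of Vakil \cite{V} in low genus, and from Fedorchuk's recursion for the Hodge class \cite{Fe} in general. Zinger counted nodal and cuspidal rational curves in all projective spaces, and those with a tacnode or a triple point in $\PP^3$ \cite{Z1,Z2}. Rational plane curves with an $m$-fold point are counted in \cite{BC}, and cuspidal rational curves on del Pezzo surfaces in \cite{BD}. The closest earlier work on general toric surfaces is that of Ganor and Shustin \cite{GS}. They prove a tropical correspondence theorem for curves with one cusp, with closed multiplicities for $h$-transverse polygons, and they name tacnodes and triple points as further cases to be done. Takahashi \cite{Ta} classified the tropical limits of curves whose only singularity is a tacnode. Theorem 1 is close in spirit to the work of Speyer \cite{Sp} and of Cela and Koyama \cite{CK} on curves of genus one.

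On a general toric surface, the pencil has members that contain boundary divisors or pass through singular points, and multiple-point formulas have excess there. We use instead two explicit invariants of the equation of the curve, and read off their orders at such members from tropical curves. The degenerate members correspond to the moving strings of Gathmann and Markwig \cite{GM2}. The local analysis of vertices and edges goes back to Shustin \cite{Sh}. In positive genus we also need the degree of the Hodge class, which we deduce from a theorem of Bousseau \cite{B}.

\medskip

We first fix notation and recall the facts about nodal curves that we need. Counts over $\CC$ may be carried out over the completion $K$ of the field of Puiseux series. Let $T$ be a torus, and let $\Log x=(\log|x_i|)_i$. If $a_1,\dots,a_k$ are the points at infinity of the normalization of a curve in $T$, then the monomial $x^m$ has a pole of order $\langle m,v_j\rangle$ at $a_j$, for a lattice vector $v_j\neq0$. The multiset $\Delta=\{v_1,\dots,v_k\}$ has sum zero and is called the \emph{degree} of the curve.

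Suppose that $\dim T=2$, and write $\wedge$ for the determinant. The skeleton of the normalization, mapped to $\RR^2$ by $\Log$, is a tropical curve $\Gamma$ whose ends have the vectors $v_j$. An oriented edge $E$ has a length $\ell_E$ and an integral velocity vector $u$. Its weight $m_E$ is the lattice length $|u|$. Its \emph{moment} is $x\wedge u$, for any point $x$ of $E$. Both vectors and moments are balanced at the vertices. For a trivalent vertex $V$ with vectors $u,u',u''$ put
$$\mu_V=|u\wedge u'|,\qquad I_V=\tfrac12(\mu_V-|u|-|u'|-|u''|)+1,$$
and put $\Mult(\Gamma)=\prod_V\mu_V$. We call $\Gamma$ \emph{simple} if it is trivalent, its vertices have genus $0$ and $\mu_V>0$, and its only self-intersections are transverse crossings of two edges, away from vertices and midpoints.

\begin{theorem}
Let $\Delta$ span $\RR^2$.
\begin{enumerate}
\item[(i)] The irreducible curves of degree $\Delta$ and genus $g$ form a family of pure dimension $|\Delta|+g-1$.
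\item[(ii)] Finitely many tropical curves of degree $\Delta$ and genus $g$ pass through $|\Delta|+g-1$ generic points $x_i$. They are simple. Removing the $x_i$ cuts each of them into trees with one end apiece.
\item[(iii)] If $p_i\in T(K)$ are general points over the $x_i$, each such $\Gamma$ is the skeleton of exactly $\Mult(\Gamma)$ curves through the $p_i$.
\end{enumerate}
\end{theorem}

This is Mikhalkin's theorem \cite[Thm.~1, Prop.~4.11, Lemma 4.20]{M}. See \cite{Sh} for Puiseux series, and \cite{GM1,Ty,MR} for nonprimitive degrees. Only the clause on midpoints needs a word. Suppose that $E'$ crosses $E$. By balancing, $E'$ extends in both directions to a path that moves steadily away from the line of $E$ and joins two ends. Adding a constant to the moments along this path moves $E'$ and fixes $E$. So generically the crossing is not the midpoint of $E$.

We write $N(\Delta,g)=\sum\Mult(\Gamma)$ for the resulting Severi degree. For collinear $\Delta$ we set $N(\Delta,g)=0$, except that $N(\{v,-v\},0)=1$ if $v$ is primitive.

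\medskip

We now count nodal rational curves. Let $T$ have dimension $r$, and let $\Delta=\{v_1,\dots,v_k\}$ span $\RR^r$. Let $Z_1,\dots,Z_q\subset T$ be subvarieties with
$$\sum(\operatorname{codim}Z_i-1)=k-1.$$
Denote by $N^\times$ the number of rational curves of degree $\Delta$ with a marked point on a general translate of each $Z_i$, together with an unordered pair of distinct points that have the same image in $T$. Each is weighted by the inverse of its number of automorphisms.

Suppose that $r\geq3$ and that $\Delta$ contains three copies of some basis of $\RR^r$. Then $N^\times$ is just the number of curves with exactly one node and no other singularity in $T$. Indeed, translating the curve and moving three points $a_j$ with the same vector $v$ changes the logarithm of the map by $v$ times any section of $\OO_{\PP^1}(3)$. So the restriction of the map to a subscheme of length $4$ varies freely, and every further singularity has positive codimension. Taking linear $Z_i$ in $\PP^3$ gives the number in \cite[Thm.~1]{R}.

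Consider the group
$$G=\Big\{a\in(\CC^*)^{k+q}/\CC^*:\ \prod_{j\le k}a_j^{v_j}=1\Big\}.$$
A \emph{layer} is a connected component of a subgroup of $G$ defined by equations of the form $a_i=a_j$. The layers can be listed using Smith normal forms. A \emph{flag} is a chain of layers $L_0\supset\dots\supset L_l$, with $l\geq 0$ and $\dim L_s=\dim G-s$, such that no equation $a_i=a_j$ with $i\ne j$ holds on all of $L_0$. Let $\Lambda$ be the cocharacter lattice of the subtorus of which $L_l$ is a coset. For $u\in\Lambda_\RR$ and $t\in\RR_{>0}^l$ put
$$d_{ij}(u,t)=\max(u_i,u_j)-\sum_{s:\ a_i=a_j\text{ on }L_s}t_s .$$
Fix generic $y_1,\dots,y_q\in\RR^r$, and consider the piecewise linear system
\begin{equation}\label{sys}
x-\sum_{j\le k}d_{k+i,j}(u,t)\,v_j-\zeta_i=y_i\qquad(i=1,\dots,q)
\end{equation}
in the unknowns $u$, $t$, $x\in\RR^r$ and $\zeta_i\in\Trop Z_i$.

\begin{theorem}
We have
$$N^\times=\frac1{2|\Aut\Delta|}\sum_{\text{\rm flags}}\ \sum_{\text{\rm solutions of \eqref{sys}}}m(\zeta_1)\cdots m(\zeta_q)\,|\det|.$$
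Here $m(\zeta_i)$ is the weight of $\Trop Z_i$ at $\zeta_i$, and $\det$ is the determinant of the system at the solution, taken in integral bases.
\end{theorem}

\begin{proof}
Label the points at infinity and order the pair; there are $2|\Aut\Delta|$ ways to do this. Place the pair at $0,\infty$. The curve is then
$$f(z)=c\prod_{j\le k}(z-a_j)^{-v_j},\qquad c\in T,$$
with marked points $a_{k+1},\dots,a_{k+q}$. The condition $f(0)=f(\infty)$ says that $a\in G$. Let $U\subset G$ be the set where the $a_i$ are distinct. Then $2|\Aut\Delta|N^\times$ is the degree of the map
\begin{equation}\label{ev}
U\times T\times\prod Z_i\to T^q,\qquad (a,c,z)\mapsto\big(f(a_{k+i})z_i^{-1}\big)_i .
\end{equation}

We compactify $U$ as in \cite{DG}. Complete each component of $G$ by a smooth fan that refines the hyperplanes $u_i=u_j$. If $a_i/a_j$ equals $1$ at a point of the orbit of a cone, then $u_i=u_j$ on the cone, so $a_i/a_j$ is pulled back from that orbit. Hence the closures of the layers are locally the strata of a hyperplane arrangement transverse to the toric boundary. Blow them up in order of increasing dimension. The boundary now has simple normal crossings. Its zero-dimensional strata are single points, indexed by a flag and a maximal cone in $\Lambda_\RR$.

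The function $1-a_i/a_j$ has order $1$ on the divisor over a layer if it vanishes on that layer, and order $0$ otherwise. So on the cones of a flag, $\log|a_i-a_j|$ tropicalizes to $d_{ij}$. Embed $U$ in a torus by the functions $a_i/a_j$ and $1-a_i/a_j$. By \cite[Thm.~2.5]{C}, $\Trop U$ is the sum of the images of these cones, weighted by lattice indices. The map \eqref{ev} is monomial in this embedding, and its tropicalization is the left side of \eqref{sys}. By \cite[Thm.~3.12]{ST}, its degree is the sum of weight times lattice index over a generic tropical fibre.
\end{proof}

We pass to surfaces. Let $P$ be a two-dimensional convex lattice polygon, and put $h(x)=\max_{m\in P}\langle m,x\rangle$. A side with primitive outer normal $v$ has a lattice length $k_v$, and it defines a boundary divisor $S_v$ of the toric surface of $P$. Let $\Delta$ consist of $k_v$ copies of each $v$. Fix $g\ge0$ such that $\delta$ below is nonnegative, and put
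$$k=|\Delta|,\quad n=k+g-2,\quad\chi=2g-2+k,\quad\delta=\#(\operatorname{Int}P\cap\ZZ^2)-g.$$
Take general points $p_1,\dots,p_n\in T(K)$ over generic points $x_1,\dots,x_n$. Let $B$ be the normalization of the closure, in the linear system of $P$, of the family of irreducible curves of degree $\Delta$ and genus $g$ through the $p_i$. It is a complete curve, and
$$\deg\OO_B(1)=N:=N(\Delta,g).$$
Write $C_b$ for the curve at $b$, and $F=\sum F_mx^m$ for its equation. Let $B^\circ\subset B$ be the open set where $F$ has Newton polygon $P$.

Choose general invariant vector fields $\partial,\partial'$ on $T$ with complex coefficients. Let $\alpha,\alpha'$ be nonzero invariant $1$-forms that annihilate $\partial,\partial'$ respectively. Our two invariants are
$$R=\frac{\prod_p\partial^2F(p)}{\prod_q\partial'F(q)},\qquad J=\prod_p\big(\partial^2F\,\partial'^2F-(\partial\partial'F)^2\big)(p).$$
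Here $p$ runs over the $\delta$ nodes, and $q$ over the $\chi$ zeros of $\alpha$ on the normalization. They are rational sections of $\OO_B(\delta-\chi)$ and $\OO_B(2\delta)$. We also use the discriminant $D_v$ of the restriction of $F$ to $S_v$, a section of $\OO_B(2k_v-2)$. Put
$$\Phi(x)=\max_m\big(\log|F_m|+\langle m,x\rangle\big).$$

\begin{lemma}\label{simple}
A curve of any degree whose skeleton $\Gamma$ is simple is nodal, and it is smooth at the boundary. It has $I_V$ nodes over each vertex, $m_E-1$ over the midpoint of each bounded edge, and $|u\wedge u'|$ over each crossing of edges with vectors $u,u'$. Moreover
\begin{align}
\log|J/R^2|&=2\sum_V\Phi(V)-\sum_E(m_E-1)\ell_E,\label{vJ}\\
\log|R|&=\sum_p\Phi(\Log p)-\sum_V\Phi(V)-\sum_E\binom{m_E-1}2\ell_E\label{vR}\\
&\qquad-\sum_{\text{\rm crossings}}|u\wedge u'|\big((|u|-1)\rho+(|u'|-1)\rho'\big).\notag
\end{align}
Here $E$ runs over the bounded edges, and $\rho,\rho'$ are the distances, along the two edges, from the crossing to the nearest vertex.
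\end{lemma}

\begin{proof}
At a vertex, the reduction of the curve is $z\mapsto(z,1-z)$, followed by an isogeny of degree $\mu_V$ and a translation. Distinct points $z,z'$ have the same image when $z'=\zeta z$ and $1-z'=\xi(1-z)$, with $(\zeta,\xi)$ in the kernel. There is one solution if none of $\zeta,\xi,\zeta/\xi$ equals $1$, and none otherwise. This gives $2I_V$ ordered pairs. Always $z'=\bar z$, so there are no triple points.

The forms $\alpha,\alpha'$ reduce to a basis of $H^0(\omega_{\PP^1}(0+1+\infty))$. So the reduction is immersed, with distinct tangent directions at distinct points, and its nodes lift by Hensel's lemma. Also $\alpha$ has one zero at each vertex, at a general point of the reduction. As there are $\chi$ vertices, these are all the zeros.

An edge of weight $m$ and length $\ell$ corresponds to an annulus $e^{-\ell}<|z|<1$. In rescaled monomial coordinates the curve there is
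$$X=z^m,\qquad Y=1+\sum_{j\neq0}y_jz^j,\qquad |y_j|\le1,\quad|y_{-j}|\le e^{-j\ell}\quad(j>0).$$
Equality holds for $j=1$, because $d\log Y$ has only one zero, as a logarithmic form, on the reduction at either endpoint. Let $\zeta\ne1$ be an $m$-th root of unity. The leading part of $Y(\zeta z)-Y(z)$ is
$$(\zeta-1)\big(y_1z-\zeta^{-1}y_{-1}z^{-1}\big).$$
So at distance $\rho$ from the nearest vertex the $m$ sheets are $e^{-\rho}$ apart, except near two simple zeros for each $\zeta$. These zeros lie over the midpoint, and different $\zeta$ give different residue classes. They yield $m-1$ nodes. At each of them the two slopes differ by $e^{-\ell/2}$, and the other $m-2$ sheets pass at distance $e^{-\ell/2}$.

On an end we have $y_{-1}=0\ne y_1$, so there is no node and the branch at infinity is smooth. Parallel ends lie on different lines, so they give different boundary points. At a crossing, the reductions are two monomial curves, which meet transversely at $|u\wedge u'|$ pairs of parameters. This proves the statements about nodes.

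On the residue polydisc of a point $p$, Weierstrass preparation gives $F=UG_1G_2\cdots$. Here the $G_i$ are equations of norm $1$ of the sheets, and $\log|U|=\Phi(\Log p)$. At a zero of $\alpha$ there is one sheet, so $\log|\partial'F|=\Phi(V)$. At a node $G_1=G_2=0$, put $W=U\prod_{i>2}G_i$. Then
$$\partial^2F=2W\,\partial G_1\,\partial G_2,\qquad \partial^2F\,\partial'^2F-(\partial\partial'F)^2=-W^2(\partial G_1\,\partial'G_2-\partial'G_1\,\partial G_2)^2,$$
and $|\partial G_i|=1$. Substituting the distances found above gives \eqref{vJ} and \eqref{vR}.
\end{proof}

The next lemma describes the fibres over $B^\circ$. For $\PP^2$ it is essentially in \cite{DH}.

\begin{lemma}\label{fibres}
For $b\in B^\circ$, the curve $C_b$ is one of the following:
\begin{enumerate}
\item[(a)] irreducible of genus $g$ and degree $\Delta$;
\item[(b)] of degree $\Delta$, with $\delta+1$ nodes in $T$ and no other singularity, and either irreducible or with two components;
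\item[(c)] irreducible of genus $g$, with only nodes in $T$, and simply tangent to one $S_v$.
\end{enumerate}
If $k\geq7$, a curve of type {\rm(a)} has at most one singular point other than nodes in $T$. This is an ordinary cusp, tacnode or triple point in $T$, or a node on the boundary. In these cases, and in cases {\rm(b)} and {\rm(c)} for all $k$, the pencil has the local equation in the table below, where $s$ is a local parameter of $B$.
\end{lemma}

\begin{equation}\label{table}
\begin{array}{l|l|c|c|c}
&\quad F&\operatorname{ord}R&\operatorname{ord}J&\operatorname{ord}D_v\\ \hline
\text{extra node}&xy-s&-1&0&0\\
\text{cusp}&y^2-x(x-s)^2&-2&1&0\\
\text{tacnode}&y^2-(x^2-s)^2&0&2&0\\
\text{triple point}&xy(x+y-s)&3&6&0\\
\text{node on }S_v&x^{-h(v)}((x-s)^2-y^2)&-h(v)&2-2h(v)&2\\
\text{tangent to }S_v&x^{-h(v)}(x-y^2+s)&h(v)-1&0&1
\end{array}
\end{equation}

\begin{proof}
Let the reduced components of $C_b$ have genera $g_i$, and $k_i$ branches at infinity. Then $\sum g_i\le g$ and $\sum k_i\le k$, while Theorem 0 gives $n\le\sum(k_i+g_i-1)$. So either there are two components and all three inequalities are equalities, or there is one, with $(k_1,g_1)$ equal to $(k,g)$, $(k,g-1)$ or $(k-1,g)$. In each case $C_b$ is reduced. Outside case (a), each component passes through the maximal number of general points, so Lemma~\ref{simple} applies to it. Two components can be translated independently, so they meet in nodes in $T$.

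In cases (b) and (c), the normal bundle of the normalization has degree at least $2g_i$ on each component. So it is nonspecial and has no base points. Thus each branch of the Severi variety is smooth at $C_b$, and the parameter that smooths the extra node, or removes the tangency, is a coordinate on it. By generic smoothness, $B$ is transverse to the divisor where this coordinate vanishes.

Now let $k\geq7$, and let $C_b$ be a special curve of type (a). It is a general member of an equisingular family of dimension $n$. The normal sheaf of its normalization, modulo torsion, is $\mathcal N(-Q)$. Here $\mathcal N=\omega(\sum a_j)$, and $Q$ is the ramification divisor. The tangent space to the family injects into $H^0(\mathcal N(-Q))$ \cite[\S2]{CH}. We have $h^0(\mathcal N)=n+1$ and $\deg\mathcal N\geq2g+5$, so every subscheme of length at most $6$ imposes independent conditions. Hence $\deg Q\le1$.

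If $\deg Q=1$, the tangent space is all of $H^0(\mathcal N(-Q))$. A higher cusp, a second branch through the cusp, or another singular point that is not a node in $T$ would impose a linear condition supported on length at most $3$. So none of these occurs.

If $Q=0$, the tangent space is a hyperplane. Two tangent branches, three concurrent branches, and two branches through one boundary point each impose one condition, supported on at most $3$ points. Each of the following imposes two independent conditions, supported on length at most $6$: two such singular points; four concurrent branches; three concurrent branches of which two are tangent; contact of order at least $3$; three branches, or two tangent ones, at a boundary point. This leaves the stated list.

In each case $H^1$ of the normal sheaf vanishes, and some section changes the parameter $s$ of the local model to first order. For the cusp, this is the torsion section. Transversality follows as before.
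\end{proof}

Let us verify the orders in \eqref{table}. A node that persists in $T$ contributes a unit to $J$. It also contributes a unit to $R$, even if a branch is tangent to $\partial$. Indeed, by the symmetry of the resultant on the branch $G_1=0$, the product of $G_2(q)$ over the nearby zeros $q$ of $\partial G_1$ is a unit times $\partial G_1(p)$.

Near an extra node there are two zeros of $\alpha$, and at each $\partial'F$ has order $\frac12$. Near a cusp there is one node, where the Hessian has order $1$, and one zero of $\alpha$, where $\partial'F$ has order $2$. Near a tacnode there are two nodes, each with Hessian of order $1$. Near a triple point there are three nodes, and at each the quadratic part of $F$ is $s$ times a nondegenerate form. At the boundary, $\partial$ and $\partial'$ are combinations of $x\partial_x$ and $\partial_y$. In the fifth row the node has $x=s$. In the sixth row, $x$ and $y$ have order $1$ at the zero of $\alpha$. The table follows.

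Denote by $\Nc$, $\Nt$, $\Nr$ and $N^b_v$ the numbers of fibres of type (a) with a cusp, a tacnode, a triple point, and a node on $S_v$. \emph{For $k\geq7$ these are plain counts of curves.}

For $k\le6$ a fibre may be more degenerate, and we count it with its natural multiplicities, as follows. Near each singular point of $C_b$, enlarge the family of normalizations by adding arbitrary polynomials of high degree to the coordinates of every branch. By the count of conditions in Lemma~\ref{fibres}, only the four degenerations just named occur in codimension $1$ on the enlarged base. The multiplicities of $b$ are the intersection numbers of $B$ with the four divisors. The local factors of $R,J,D_v$ are meromorphic on the enlarged base, and their divisors are given by \eqref{table}. So the table computes the orders along $B^\circ$ for all $k$.

Let $N^t_v$ be the number of fibres tangent to $S_v$. It is the Severi degree obtained by replacing two copies of $v$ in $\Delta$ by $2v$, and it is $0$ if $k_v=1$. Each curve of type (b) occurs in $B$ once for each node whose smoothing gives an irreducible curve. So the number of such fibres is
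$$N^+=(\delta+1)N(\Delta,g-1)+\frac12\sum\binom n{|\Delta_1|+g_1-1}(\Delta_1\cdot\Delta_2)\,N(\Delta_1,g_1)N(\Delta_2,g_2).$$
The sum is over $\Delta_1+\Delta_2=\Delta$ and $g_1+g_2=g$, and $\Delta_1\cdot\Delta_2$ is the intersection number of the two curves.

\medskip

Next we describe $B\setminus B^\circ$. A \emph{string} $\sigma$ consists of two normals $v,v'$ of $P$ with $v\wedge v'>0$, and a multiset of lattice vectors $w_1,\dots,w_p$ in the open cone spanned by $v,v'$, such that
$$w_1+\dots+w_p=v+v'.$$
There are finitely many strings. We write $e\in\sigma$ if $e$ is a normal of $P$ in this open cone. List the $w_i$ counterclockwise, breaking ties in any way, and put
$$u_0=-v,\quad u_i=u_{i-1}+w_i,\quad\mu_i=w_i\wedge u_i,\quad V_i=w_i/\mu_i,\quad t_i=V_i\wedge V_{i+1}.$$
Each $u_i$ is a nonzero vector in the cone spanned by $v'$ and $-v$, so $\mu_i>0$. Define
\begin{equation}\label{Nsigma}
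N_\sigma=\mu_1\cdots\mu_p\sum_{q\geq1}\frac1{q!}\sum\frac{n!}{n_1!\cdots n_q!}\prod_{j=1}^q\binom{\Delta_j}{W_j}N(\Delta_j,g_j).
\end{equation}
The inner sum is over sequences of degrees $\Delta_j$, nonempty submultisets $W_j\subset\Delta_j$ and genera $g_j$, such that, with $n_j=|\Delta_j|+g_j-1$,
$$\sum W_j=\{w_1,\dots,w_p\},\qquad\sum(\Delta_j-W_j)=\Delta-\{v,v'\},\qquad\sum n_j=n.$$
The symbol $\binom{\Delta_j}{W_j}$ is the number of ways to choose ends with vectors $W_j$. So the double sum counts, with multiplicity, the possibly disconnected simple curves $\Gamma'$ through the $x_i$ that have distinguished ends $w_i$, at least one on each component.

\begin{lemma}\label{strings}
Near a point of $B\setminus B^\circ$, the general skeleton is a simple curve $\Gamma_\tau$ of the following form, with $\tau\to\infty$. It consists of a fixed $\Gamma'$, for some string $\sigma$, and a path with vectors $u_0,\dots,u_p$ that cuts off the ends $w_i$. The $i$-th vertex of the path moves with velocity $V_i$.

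Let $H$ be a nonzero rational section of $\OO_B(j)$. Normalize $F$ to be regular and nonzero at the point. If $\log|H|$ grows at the rate $\gamma_\sigma$ in $\tau$ on all families of type $\sigma$, then
\begin{equation}\label{master}
\sum_{b\in B^\circ}\operatorname{ord}_bH=jN+\sum_\sigma N_\sigma\gamma_\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $s$ be a local parameter at the point. For small $s$, each $\log|F_m|$ is affine in $\log|s|$, and some vertex coefficient tends to $0$. So the tropical curve has constant combinatorial type and moves linearly. It passes through a further generic point on a moving edge, and by Theorem 0 it is simple. Hence the complement of $x_1,\dots,x_n$ consists of trees with one end, and one other component. That component is a tree with two ends, or it has one end and one cycle.

The rates of change of the moments form a flow on the graph, and this flow vanishes on edges through the $x_i$. So it is constant along the path between the two ends, or along the cycle, and it is zero elsewhere. Orient the path or cycle, and choose $\tau=-\nu\log|s|$ with $\nu>0$, so that this constant is $1$. Let $u_i$ be the successive edge vectors, let $w_i=u_i-u_{i-1}$, and let $V_i$ be the velocities of the vertices. The third edge at the $i$-th vertex has vector $-w_i$ and lies on a fixed line. Therefore
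$$V_i\wedge u_{i-1}=V_i\wedge u_i=1,\qquad V_i=w_i/\mu_i,\qquad V_{i+1}-V_i=t_iu_i,$$
with $\mu_i$ and $t_i$ given by the formulas above.

No length can decrease forever, so $t_i\geq0$. For the same reason $\mu_i>0$ whenever the third edge leads to a vertex or to one of the $x_j$, because these are fixed. This covers every vertex of a path, and all but at most one vertex of a cycle. Note that $u_{i-1}\wedge u_i=-\mu_i$. Thus $V_i$ turns counterclockwise, $u_i$ turns clockwise apart from that one exception, and the angle from $V_i$ to $u_{i-1}$ or $u_i$ lies in $(0,\pi)$.

Around a cycle, both vectors would turn through the same multiple of $2\pi$. This multiple is nonnegative and less than $\pi$, so it is zero. Then all $V_i$ are equal, and $V_1\wedge u_i=1$ for all $i$, so the cycle cannot close. Hence we have a path, with $u_0=-v$ and $u_p=v'$. The same inequalities between angles show that $v\wedge v'>0$ and that the $w_i$ lie in the open cone.

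Deleting the path and prolonging the third edges leaves a curve $\Gamma'$ as above. Conversely, a path of large moment can be attached to any $\Gamma'$ in exactly one way. The result is connected, it has genus $g$ because $\sum n_j=n$, and
$$\Mult(\Gamma_\tau)=\mu_1\cdots\mu_p\Mult(\Gamma').$$

Fix one such family, a general member $\Gamma_\tau$ far out in it, and a general point $y\in T(K)$ over its path. A curve with skeleton $\Gamma_\tau$ has a very small vertex coefficient. So it lies on a small circle around one of the points $b\in B\setminus B^\circ$ that belong to this family. Just inside and just outside that circle, $F(y)$ is dominated by the monomials on the two sides of the path. Their orders in $s$ differ by the number $\nu=\nu_b$. So $F(y)$ has $\nu_b$ zeros on the circle, and they are simple because $y$ is general. Theorem 0(iii) now gives $\sum\nu_b=\Mult(\Gamma_\tau)$.

Hence the sum of the $\nu_b$ over all points of type $\sigma$ is $N_\sigma$. Since $\operatorname{ord}_bH=-\nu_b\gamma_\sigma$, we get \eqref{master}.
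\end{proof}

To apply \eqref{master} we need a few rates. The edge with vector $w_i$ grows at the rate $1/\mu_i$, and the edge with vector $u_i$ at the rate $t_i$. The rate of $\log|F_m|$ is $0$ for the monomials that dominate on the near side of the path, and $-1$ for those beyond it. Hence, at a point of the path that moves with velocity $X$, the function $\Phi$ grows at the rate
$$\varphi(X)=h(X)-1.$$
At the midpoint of the edge with vector $w_i$ its rate is $\frac12\varphi(V_i)$, and at a fixed point its rate is $0$.

For example, on a simple curve the roots of $F$ on $S_v$ have distinct absolute values. So $\log|D_v|=2\sum\log|F_m|$, summed over the $k_v-1$ inner lattice points of the side. The rate is $-2(k_v-1)$ if $v\in\sigma$, and $0$ otherwise. By \eqref{table} and \eqref{master},
\begin{equation}\label{Nb}
N^b_v=(k_v-1)\Big(N-\sum_{\sigma\ni v}N_\sigma\Big)-\tfrac12N^t_v .
\end{equation}
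So $N$, $N^+$, $N^t_v$, $N^b_v$ and $N_\sigma$ are all explicit in terms of Severi degrees.

\medskip

As in \cite{R}, the number of cusps enters the other formulas, so we compute it first. For each normal $v$, choose any $v^*\in\ZZ^2$ with $\langle v^*,v\rangle=1$, and put
$$a_\sigma=\langle v^*,V_1\rangle+\langle v'^*,V_p\rangle-\sum_{i=1}^p\frac1{\mu_i}-\sum_{i=1}^{p-1}t_i .$$
Put also
\begin{equation}\label{lambda}
\lambda=\frac1{24}\sum_\Gamma\Mult(\Gamma)\sum_V(\mu_V^2-1),
\end{equation}
where $\Gamma$ runs over the curves of degree $\Delta$ and genus $g-1$ through $x_1,\dots,x_n$. Thus $\lambda=0$ for $g=0$. In general $\lambda=\frac12\sum j^2c_j$, where $\sum c_jq^j$ is the Block--G\"ottsche refinement of $N(\Delta,g-1)$.

\begin{theorem}
We have
$$\Nc=12\lambda-2N^++\sum_vN^t_v+\sum_\sigma N_\sigma a_\sigma .$$
\end{theorem}

\begin{proof}
After a base change that labels the points at infinity, $B$ maps to $\overline M_{g,k}$. We divide all degrees by the degree of the base change. Let $\kappa$ be the self-intersection of the relative log dualizing sheaf, $\psi$ the total degree of the $k$ cotangent lines, and $\beta$ the degree of the boundary. Lemma~\ref{hodge} below shows that the Hodge class has degree $\lambda$. So Mumford's relation reads
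\begin{equation}\label{mumford}
\kappa=12\lambda+\psi-\beta .
\end{equation}
We compute $\kappa$ as the number of common zeros of $\alpha$ and $\alpha'$. We compute $\psi$ from the sections given by the differentials of the monomials $x^{-v^*}$ at the points at infinity.

A fibre of type (a) contributes only to $\kappa$, once for each cusp. A fibre of type (b) contributes $1$ to $\kappa$, at the extra node, and $1$ to $\beta$. For type (c), put $s=t^2$ and $y=t\eta$ in the local model $x=y^2-s$. The stable limit has a rational component with coordinate $\eta$ and marked points $\eta=\pm1$. The form $dy$ vanishes simply along this component, $dx/x$ has one zero on it, and $dx=2t^2\eta\,d\eta$. So the contributions to $\kappa,\psi,\beta$ are $\frac12,2,\frac12$.

Now let $b\notin B^\circ$. For small $s$, the stable curves at $s$ and at $b$ have the same reduction over the residue field of $K$, and so do the forms $\alpha,\alpha'$. By the proof of Lemma~\ref{simple}, the reduced forms have no common zero. So $b$ contributes nothing to $\kappa$. A local equation of the boundary of $\overline M_{g,k}$ has absolute value $\exp(-\sum\ell_E)$. The differential of $x^{-v^*}$ has norm $\exp(-\langle v^*,V\rangle)$, where $V$ is the vertex of the end. So the contribution to $\psi-\beta$ is $\nu_ba_\sigma$. This holds also when the edge with vector $w_i$ is an end of $\Gamma_\tau$. In that case the term $-1/\mu_i$ comes from $\psi$ instead of $\beta$.

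Writing $N^t=\sum N^t_v$, we have found
$$\kappa=\Nc+N^++\tfrac12N^t,\qquad\psi-\beta=\tfrac32N^t-N^++\sum N_\sigma a_\sigma .$$
Substitute these in \eqref{mumford}.
\end{proof}

\begin{lemma}\label{hodge}
The degree of the Hodge class on $B$ is the number \eqref{lambda}.
\end{lemma}

\begin{proof}
We may assume that $g\geq1$. Let $M$ be the space of stable log maps of genus $g$ and degree $\Delta$ whose image contains $p_1,\dots,p_n$. It has virtual dimension $1$. Bousseau \cite[Thm.~1]{B} identifies the series of log invariants with one lambda class with $\sum_\Gamma\prod_V2\sin(\mu_Vu/2)$, where $\Gamma$ is as in \eqref{lambda}. The second coefficient of this series gives
\begin{equation}\label{bousseau}
\int_{[M]^{\mathrm{vir}}}\lambda_1=\frac1{24}\sum_\Gamma\Mult(\Gamma)\sum_V\mu_V^2 .
\end{equation}

Consider a map in $M$. Call a component of its source outer if it maps to the boundary, and inner otherwise. Let the connected outer pieces have arithmetic genera $\gamma_i$, and let them carry $e_i$ of the $k$ marked points. By balancing, $e_i\geq1$. Let the connected inner pieces have arithmetic genera $g_j$, and $k_j$ points on the boundary. The genus formula for the dual graph gives
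$$n\le\sum(k_j+g_j-1)=n+1-\sum(e_i+\gamma_i-1).$$
The inequality comes from Theorem 0(i). If it is an equality, then each inner piece is smooth, and it is either birational onto its image or a cyclic cover of a translated subtorus. In that case there are finitely many possibilities for the inner pieces.

An outer piece with $e_i=1$ carries a flow of total weight $1$ along a single ray. So it is a chain of rational curves with contracted pieces attached, and stability forces $\gamma_i=1$. If there is an outer piece with $e_i=2$, all its components are rational. If there is no outer piece, the image is one of the curves in Lemma~\ref{fibres}. It follows that $M$ is the union of three parts:
\begin{enumerate}
\item[(1)] the image of $B$, along which $M$ is generically unobstructed;
\item[(2)] a locus on which the Jacobian of the normalization takes finitely many values;
\item[(3)] for each of the $N(\Delta,g-1)$ curves of genus $g-1$ through the points, with normalization $C$, a copy of $C\times\overline M_{1,1}$. It parametrizes $C$ with a contracted elliptic tail, which sits on a rational bubble when it reaches a point at infinity.
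\end{enumerate}
The class $\lambda_1$ comes from the Satake compactification, so it has degree zero on cycles in (2). By Lemma~\ref{fibres}, part (3) is disjoint from the other two.

On (3) we argue as in \cite{P}. The log tangent bundle of the surface is trivial, so the obstruction space is a quotient of $(H^1(\OO_C)\oplus H^1(\OO_E))\otimes K^2$, where $E$ is the tail. Deformations of the pointed curve $C$ kill the first summand, because the normal bundle $\mathcal N$ of $C$ is nonspecial. The smoothing of the node maps to the second summand by the logarithmic differential of the map. This differential vanishes nowhere, including the points at infinity. So (3) is a smooth component of $M$, and its obstruction bundle is $\mathcal N$ tensored with the dual of the Hodge bundle of $\overline M_{1,1}$.

Each $C$ therefore contributes $\frac1{24}\deg\mathcal N=\frac1{24}(\chi-2)$ to \eqref{bousseau}. Each $\Gamma$ has $\chi-2$ vertices, so subtracting these contributions gives \eqref{lambda}.
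\end{proof}

We come to tacnodes. Put
$$b_\sigma=\sum_{i=1}^p\Big(2\varphi(V_i)-\frac{|w_i|-1}{\mu_i}\Big)-\sum_{i=1}^{p-1}(|u_i|-1)t_i .$$

\begin{theorem}
We have
$$2\Nt=2\chi N-2N^+-5\Nc-2\sum_v\big(N^b_v+(1-h(v))N^t_v\big)+\sum_\sigma N_\sigma b_\sigma .$$
\end{theorem}

\begin{proof}
Apply \eqref{master} to the section $J/R^2$ of $\OO_B(2\chi)$. Its orders in the six rows of \eqref{table} are $2,5,2,0,2$ and $2-2h(v)$. By \eqref{vJ}, its rate on a family of type $\sigma$ is $b_\sigma$.
\end{proof}

For triple points, put
\begin{align*}
c_\sigma={}&\sum_{i=1}^p\left(\frac{\mu_i-|u_{i-1}|-|u_i|-1}2\,\varphi(V_i)-\binom{|w_i|-1}2\frac1{\mu_i}\right)\\
&+\sum_{i=1}^{p-1}\left((|u_i|-1)\,\varphi\Big(\frac{V_i+V_{i+1}}2\Big)-\binom{|u_i|-1}2t_i\right)\\
&+\sum_{e\in\sigma}k_e\Big(h(e)-e\wedge u_i-(|u_i|-1)\min(V_i\wedge e,\ e\wedge V_{i+1})\Big).
\end{align*}
In the last line, $i$ is any index such that $e$ lies between $w_i$ and $w_{i+1}$, where $w_0=v$ and $w_{p+1}=v'$. The term with the minimum is zero for $i=0$ and $i=p$.

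\begin{theorem}
We have
$$3\Nr=(\delta-\chi)N+N^++2\Nc+\sum_v\big(h(v)N^b_v+(1-h(v))N^t_v\big)+\sum_\sigma N_\sigma c_\sigma .$$
\end{theorem}

\begin{proof}
Apply \eqref{master} and \eqref{table} to $R$. We must show that \eqref{vR} grows at the rate $c_\sigma$.

The $i$-th vertex $V$ of the path, the $I_V$ nodes over it, and the nodes on the edge with vector $w_i$ together contribute
$$\big(I_V-1+\tfrac12(|w_i|-1)\big)\varphi(V_i).$$
With the length term of that edge, this gives the first line of $c_\sigma$. The bounded edges of the path give the second line.

The only crossings that move are those of the path with the ends $e\in\sigma$. Such a crossing carries $e\wedge u_i$ nodes and has velocity $X=e/(e\wedge u_i)$. Its distances to the neighbouring vertices of the path grow at the rates $V_i\wedge X$ and $X\wedge V_{i+1}$. This gives the third line. At a fixed crossing, $\rho$ and $\rho'$ are eventually constant.
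\end{proof}

\begin{chk}
For plane curves of degree $d$ there are three strings, one for each vertex of $P$. Applying \eqref{master} to the coefficient of that vertex shows that $N_\sigma=N$. If $t$ is the number of curves in the pencil tangent to a line, our formulas become
\begin{align*}
\Nc&=3t-2N^++12\lambda,\\
\Nt&=2(d+g-1)N+(d-9)t+4N^+-30\lambda,\\
6\Nr&=\big(3(d-1)(d-4)-6g\big)N-3(d-6)t-6N^++48\lambda .
\end{align*}
For $g=0$ we have $t=N_d-dm_d+L.R$ in the notation of \cite{R}, and the last line is exactly \cite[Thm.~5]{R}.

For quartics, $(N,t,N^+,\lambda)$ is $(620,2184,2124,0)$ in genus $0$ and $(225,1010,2025,155)$ in genus $1$. We recover the classical values
$$(\Nc,\Nt,\Nr)=(2304,1296,60)\quad\text{and}\quad(840,200,0).$$
The formula printed in \cite[Thm.~2]{R} does not give $1296$, and it seems to contain a misprint.

For an example with longer strings, take $g=0$ and the triangle with vertices $(0,0),(6,0),(0,2)$. Then $N=69$ and $N^+=105$, and the $N^t_v$ are $454,76,76$. Each smooth vertex has one string, with $N_\sigma=69$. The singular vertex has one string for each partition of $3$, with $N_\sigma=9,32,28$. So the $N^b_v$ are $118,31,31$, and
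$$\sum N_\sigma a_\sigma=-204,\qquad\sum N_\sigma b_\sigma=844,\qquad\sum N_\sigma c_\sigma=-411 .$$
This gives $\Nc=192$, $\Nt=59$ and $\Nr=0$. The last value is forced, because these curves have arithmetic genus $2$.
\end{chk}

\begin{thebibliography}{GM2}

\bibitem[BC]{BC} I. Biswas, C. Chaudhuri, A. Choudhury, R. Mukherjee and A. Paul, \emph{Counting rational curves with an $m$-fold point}, arXiv:2212.01664.

\bibitem[BD]{BD} I. Biswas, S. D'Mello, R. Mukherjee and V. Pingali, \emph{Rational cuspidal curves on del-Pezzo surfaces}, J. Singul. \textbf{17} (2018).

\bibitem[B]{B} P. Bousseau, \emph{Tropical refined curve counting from higher genera and lambda classes}, Invent. Math. \textbf{215} (2019), 1--79.

\bibitem[CH]{CH} L. Caporaso and J. Harris, \emph{Counting plane curves of any genus}, Invent. Math. \textbf{131} (1998), 345--392.

\bibitem[CK]{CK} A. Cela and S. Koyama, \emph{Genus one correspondence between tropical and algebraic curves}, arXiv:2607.06426.

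\bibitem[C]{C} M. A. Cueto, \emph{Implicitization of surfaces via geometric tropicalization}, arXiv:1105.0509.

\bibitem[DG]{DG} C. De Concini and G. Gaiffi, \emph{Projective wonderful models for toric arrangements}, Adv. Math. \textbf{327} (2018), 390--409.

\bibitem[DH]{DH} S. Diaz and J. Harris, \emph{Geometry of the Severi variety}, Trans. Amer. Math. Soc. \textbf{309} (1988), 1--34.

\bibitem[Fe]{Fe} M. Fedorchuk, \emph{Linear sections of the Severi variety and moduli of curves}, arXiv:0710.1623.

\bibitem[GS]{GS} Y. Ganor and E. Shustin, \emph{Enumeration of unicuspidal curves of any degree and genus on toric surfaces}, arXiv:1807.11443.

\bibitem[GM1]{GM1} A. Gathmann and H. Markwig, \emph{The numbers of tropical plane curves through points in general position}, J. Reine Angew. Math. \textbf{602} (2007), 155--177.

\bibitem[GM2]{GM2} A. Gathmann and H. Markwig, \emph{Kontsevich's formula and the WDVV equations in tropical geometry}, Adv. Math. \textbf{217} (2008), 537--560.

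\bibitem[MR]{MR} T. Mandel and H. Ruddat, \emph{Descendant log Gromov--Witten invariants for toric varieties and tropical curves}, Trans. Amer. Math. Soc. \textbf{373} (2020), 1109--1152.

\bibitem[M]{M} G. Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\RR^2$}, J. Amer. Math. Soc. \textbf{18} (2005), 313--377.

\bibitem[P]{P} R. Pandharipande, \emph{Hodge integrals and degenerate contributions}, Comm. Math. Phys. \textbf{208} (1999), 489--506.

\bibitem[R]{R} Z. Ran, \emph{Enumerative geometry of divisorial families of rational curves}, arXiv:math/0205090, version of June 10, 2002.

\bibitem[Sh]{Sh} E. Shustin, \emph{A tropical approach to enumerative geometry}, St. Petersburg Math. J. \textbf{17} (2006), 343--375.

\bibitem[Sp]{Sp} D. Speyer, \emph{Parameterizing tropical curves I: curves of genus zero and one}, Algebra Number Theory \textbf{8} (2014), 963--998.

\bibitem[ST]{ST} B. Sturmfels and J. Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. \textbf{15} (2008), 543--562.

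\bibitem[Ta]{Ta} T. Takahashi, \emph{Tropicalization of 1-tacnodal curves on toric surfaces}, arXiv:1709.00788.

\bibitem[Ty]{Ty} I. Tyomkin, \emph{Tropical geometry and correspondence theorems via toric stacks}, Math. Ann. \textbf{353} (2012), 945--995.

\bibitem[V]{V} R. Vakil, \emph{Enumerative geometry of plane curves of low genus}, arXiv:math/9803007.

\bibitem[Z1]{Z1} A. Zinger, \emph{Enumeration of one-nodal rational curves in projective spaces}, Topology \textbf{43} (2004), 793--829.

\bibitem[Z2]{Z2} A. Zinger, \emph{Counting rational curves of arbitrary shape in projective spaces}, Geom. Topol. \textbf{9} (2005), 571--697.

\end{thebibliography}

\end{document}
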